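\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\AV}{\mathrm{AV}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caS}{\mathcal{S}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\ol}{\overline}
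\newcommand{\wt}{\widetilde}
\newcommand{\bs}{\backslash}
\newcommand{\pl}{\mathord{+}}

\begin{document}

\title[Stable unipotent combinations]
{Stable Unipotent Combinations: A Short Proof of a Theorem of Barbasch and Trapa}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an even nilpotent orbit with even dual, Barbasch and Trapa found a basis of
the stable virtual special unipotent representations, indexed by the orbits of
symmetric subgroups on a special piece. We give a simpler proof. It rests on the
degree of an induced Steinberg character and on one central idempotent of the
Weyl group. It needs no count of unipotent representations, no classification of
left cells, and no use of Lusztig's canonical quotient.
\end{abstract}

\maketitle

\section{Introduction}

Arthur's conjectures attach to a nilpotent orbit $\caO^\vee$ in a Langlands dual
Lie algebra several packets of special unipotent representations, each carrying
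a stable virtual character. For real groups the packets were constructed in
\cite{bv3} and \cite{abv}. When $\caO^\vee$ is even, they are indexed by orbits
of certain symmetric subgroups on $\caO^\vee$.

There can be more independent stable combinations than packets. Barbasch and
Trapa \cite{bt} accounted for all of them when $\caO^\vee$ and its Spaltenstein
dual $d(\caO^\vee)$ are both even. One has to replace $\caO^\vee$ by its
\emph{special piece} $\SP(\caO^\vee)$, the open subset of $\ol{\caO^\vee}$ left
after removing the closures of all smaller special orbits \cite{sp}. Their result
is Theorem~\ref{t:main} below, and our purpose is to prove it more simply. (For
special pieces in the $p$-adic theory, see \cite{go} and \cite{co}.)

Part of the result makes no mention of real groups. Let $W$ be the Weyl group of
$G^\vee$ and $\frn$ the nilradical of a Borel subalgebra. For $x$ nilpotent, let
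$\sigma_x$ be the Springer representation of the trivial local system on its
orbit, normalized by $\sigma_0=\sgn$. For a special orbit $\caO$, put
\[
\Sigma(\caO)=\{\sigma_x \mid x\in\SP(\caO)\}.
\]
The generic degree of an irreducible representation $\sigma$ of $W$ has the form
\[
D_\sigma(q)=f_\sigma^{-1}q^{a_\sigma}+\text{higher powers of $q$},\qquad f_\sigma>0 .
\]

\begin{theorem}[{cf.~\cite[Theorem 1.1, Proposition 3.3]{bt}}]
\label{t:intro}
Let $\caO^\vee$ and $d(\caO^\vee)$ be even. Let $W_L\subset W$ be the parabolic
subgroup given by the zeros of the weighted Dynkin diagram of $\caO^\vee$, and
let $a$ be the length of its longest element.
\begin{enumerate}
\item[(a)] Each orbit in $\SP(\caO^\vee)$ is dense in
$G^\vee\cdot(\frn\cap w\frn)$ for exactly one $w\in W$ which is longest in its
double coset $W_LwW_L$.
\item[(b)] Each member of $\Sigma(\caO^\vee)$ has $a_\sigma=a$ and occurs exactly
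once in $\Ind_{W_L}^W(\sgn)$. Every other constituent has $a_\sigma>a$.
\end{enumerate}
\end{theorem}

The proof in \cite{bt} is a comparison of ranks. It translates to regular
infinitesimal character and counts the stable combinations by means of a left
cell representation. It identifies that representation using
\cite[Proposition 5.28]{bv3}, \cite[Theorem 0.4]{lu97} and Lusztig's
classification of cells, all of which pass through the canonical quotient. It
then produces enough stable combinations to match the count.

We replace these steps by two short arguments. The first proves
Theorem~\ref{t:intro}(b). Give $\sigma$ the weight $1/f_\sigma$. The degree of an
induced Steinberg character shows that the constituents of $\Ind_{W_L}^W(\sgn)$
with $a_\sigma=a$ have total weight one. The members of $\Sigma(\caO^\vee)$ all
occur, because the principal nilpotent of the dual Levi subalgebra lies at the
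bottom of the dual special piece. Their weights already add up to one, so there
is room for nothing else.

The second argument removes the need to count. We show that the characteristic
cycles of the sheaves dual to the non-unipotent representations span the image of
a central idempotent of $\bbQ[W]$, and that this image has a basis of conormal
classes. Its annihilator is the space we want, and the theorem can be read off.

The proof is not case-free. Lemma~\ref{l:pieces} is checked by partitions in the
classical types, and from standard tables for eleven dual pairs in the
exceptional types. This check is written out below, and it takes the place of the
three type-by-type results quoted above.

Section~\ref{s:statement} states the main theorem, Section~\ref{s:weyl} proves
Theorem~\ref{t:intro}(b), and Section~\ref{s:proof} deduces the rest.

\medskip
\noindent{\bf Attribution.}
The theorems and the definition of the basis are due to Barbasch and Trapa. We
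follow them in using the results of Tanisaki and Rossmann on conormal cycles, and
the fact that associated varieties are special. Counting orbits on a partial flag
variety by sign vectors comes from \cite{cnt}. Sorting modules by ideals of
$\bbQ[W]$ is an idea from the theory of cells \cite{bv12,bv3}. Identity
\eqref{e:one} is a case of a known identity for left cells
\cite[Lemma 4.6]{geck}. The description of classical special pieces rederived in
Lemma~\ref{l:pieces} is also known; see \cite{kp} and \cite[\S1.3]{jlsy}.

\section{Statement and Examples of the Main Result}
\label{s:statement}

Let $G$ be a connected complex reductive group with dual group $G^\vee$. Fix a
weak extended group $G^\Gamma$, and hence an inner class of real forms
\cite[Definition 2.13]{abv}. Let $\caO^\vee\subset\frg^\vee$ be an even nilpotent
orbit with neutral element $h^\vee$, and put $\lambda=h^\vee/2$.

Write $\Pi^\lambda(G/\bbR)$ for the set of classes of irreducible representations
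of strong real forms with infinitesimal character $\lambda$. Those annihilated by
the maximal primitive ideal with this infinitesimal character are the
\emph{special unipotent} representations attached to $\caO^\vee$. They form a
subset $\Pi(\caO^\vee)$, and $\bbZ_\st\Pi(\caO^\vee)$ denotes the group of their
stable integral combinations.

Let $\frl^\vee$ be the centralizer of $h^\vee$; its Weyl group is $W_L$. Let
$Y^\vee$ be the variety of conjugates of the Jacobson--Morozov parabolic. The
moment map $\mu\colon T^*Y^\vee\to\frg^\vee$ has image $\ol{\caO^\vee}$, and
$\dim\caO^\vee=2\dim Y^\vee$.

The data $(G^\Gamma,\lambda)$ determine symmetric subgroups
$K_1^\vee,\dots,K_k^\vee$ of $G^\vee$ \cite[Proposition 6.16]{abv}, with Cartan
decompositions $\frg^\vee=\frk_i^\vee\oplus\frs_i^\vee$. Let $\wt K_i^\vee$ be
the preimage of $K_i^\vee$ in the algebraic universal cover of $G^\vee$. For a
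$\wt K_i^\vee$-equivariant perverse sheaf $\caS$ on $Y^\vee$, write
\[
\CC(\caS)=\sum_{Q\in K_i^\vee\bs Y^\vee}m_Q(\caS)\bigl[\ol{T_Q^*Y^\vee}\bigr],
\qquad
\AV(\caS)=G^\vee\cdot\bigcup_{m_Q(\caS)\neq0}\mu\bigl(\ol{T_Q^*Y^\vee}\bigr).
\]
We call $\mu(\ol{T_Q^*Y^\vee})$ the \emph{moment image} of $Q$. It is the closure
of one nilpotent $K_i^\vee$-orbit in $\frs_i^\vee$. An irreducible $\caS$ is
\emph{small} if $\AV(\caS)\neq\ol{\caO^\vee}$.

We need the following from \cite{abv}.
\begin{enumerate}
\item[(i)] There is a bijection $\pi\mapsto\caS_\pi$ from $\Pi^\lambda(G/\bbR)$
to the disjoint union over $i$ of the sets of irreducible
$\wt K_i^\vee$-equivariant perverse sheaves on $Y^\vee$. Virtual representations
are identified with integral linear functionals on the Grothendieck group, and
the two bases are dual up to signs \cite[Corollary 1.26, Proposition 7.14]{abv}.
\item[(ii)] A virtual representation is stable exactly when its functional
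factors through $\CC$ \cite[Chapters 18--19]{abv}. This is the definition of
stability adopted in \cite{bt}.
\item[(iii)] $\pi$ belongs to $\Pi(\caO^\vee)$ exactly when $\caS_\pi$ is not
small \cite[Theorem 27.12, Corollary 27.13]{abv}.
\end{enumerate}

The characteristic cycles of the intersection complexes with constant
coefficients are unitriangular in the conormal classes. So $\CC$ is onto over
$\bbZ$. Hence the virtual representations $\pi(Q)$ corresponding to the
functionals $m_Q$ form a $\bbZ$-basis of all stable virtual representations with
infinitesimal character $\lambda$. (The overall sign of $\pi(Q)$ plays no role;
we normalize it as in \cite{abv}.)

\begin{theorem}[{\cite[Theorem 2.1]{bt}}]
\label{t:main}
Suppose that $\caO^\vee$ and $\caO=d(\caO^\vee)$ are both even. For each $i$ and
each $K_i^\vee$-orbit $\caO_K^\vee$ on $\SP(\caO^\vee)\cap\frs_i^\vee$, there is
a unique $K_i^\vee$-orbit $Q(\caO_K^\vee)$ on $Y^\vee$ with moment image
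$\ol{\caO_K^\vee}$. The virtual representations
\[
\pi(\caO_K^\vee):=\pi\bigl(Q(\caO_K^\vee)\bigr)
\]
form a $\bbZ$-basis of $\bbZ_\st\Pi(\caO^\vee)$. In particular,
\begin{equation}
\label{e:rank}
\dim_\bbZ\bbZ_\st\Pi(\caO^\vee)
=\sum_i\#\bigl(K_i^\vee\bs(\SP(\caO^\vee)\cap\frs_i^\vee)\bigr).
\end{equation}
If $\caO_K^\vee\subset\caO^\vee$, then $\pi(\caO_K^\vee)$ is the stable virtual
representation which \cite{abv} attaches to the Arthur packet of $\caO_K^\vee$.
\end{theorem}

\begin{example}
Let $G=\mathrm{Sp}(4,\mathbb C)$ and $\caO^\vee=[3,1,1]$, so that $\caO=[2,2]$.
The special piece contains one further orbit, $[2,2,1]$. The representation
$\Ind_{W_L}^W(\sgn)$ is the sum of the Springer representations of these two
orbits and of $\sgn$. Their generic degrees satisfy
\[
\tfrac12q(1+q)^2+\tfrac12q(1+q^2)+q^4=q(1+q+q^2+q^3).
\]
The coefficient of $q$ gives $\frac12+\frac12=1$, which is the identity exploited
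in Section~\ref{s:weyl}. In this case \eqref{e:rank} reads $4=3+1$; see
\cite[Example 2.2]{bt}.
\end{example}

\begin{example}
The orbit $[5,1,1]$ in $\mathfrak{so}(7)$ is even, but its dual $[2,2,1,1]$ is
not. Its special piece is a single orbit, whose Springer representation has
weight $\frac12$. By \eqref{e:one} there is another constituent with
$a_\sigma=a$. So Theorem~\ref{t:intro}(b) needs the hypothesis on the dual orbit.
\end{example}

\section{Proof of Theorem~\ref{t:intro}(b)}
\label{s:weyl}

Identify the Weyl groups of $G$ and $G^\vee$, and let $N$ be the number of
positive roots. We use two standard properties of special pieces
(\cite[Chapter III]{sp}, \cite[\S0.2]{lu97}, and the appendices of \cite{bv3}).
\begin{enumerate}
\item[(P1)] A nilpotent $x$ lies in the piece of a special orbit $\caO_1$ exactly
when $\sigma_x$ lies in the family of the Springer representation of $\caO_1$. On
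that family $a_\sigma=N-\frac12\dim\caO_1$. Tensoring it with $\sgn$ gives the
family of $d(\caO_1)$.
\item[(P2)] The fibers of $d$ are the special pieces, and $d^2$ fixes each special
orbit. The dual of the principal nilpotent of a Levi subalgebra is the Richardson
orbit of the dual Levi subalgebra.
\end{enumerate}

Even orbits are Richardson, hence special. So $d(\caO)=\caO^\vee$, and our
hypothesis is symmetric in $\caO$ and $\caO^\vee$. Let $\frl\subset\frg$ be the
Levi subalgebra dual to $\frl^\vee$, and let $u$ be a principal nilpotent element
of $\frl$. By (P2), $d(u)=\caO^\vee$, so
\begin{equation}
\label{e:u}
u\in\SP(\caO).
\end{equation}

\begin{lemma}
\label{l:pieces}
Suppose that $\caO^\vee$ and $\caO$ are even. Then:
\begin{enumerate}
\item[(1)] $u$ lies in the closure of every orbit in $\SP(\caO)$;
\item[(2)] $\Sigma(\caO^\vee)=\Sigma(\caO)\otimes\sgn$;
\item[(3)] $\sum_{\sigma\in\Sigma(\caO^\vee)}1/f_\sigma=1$.
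\end{enumerate}
\end{lemma}

\begin{proof}
The assertions are compatible with products, so let $\frg$ be simple. If the
family of $\caO^\vee$ has one element, then its $f_\sigma$ is $1$, both pieces
are single orbits, and the lemma follows from (P1) and \eqref{e:u}. This covers
type $A$. From now on the family has more than one element.

\smallskip
\emph{Classical types.}
Call an integer \emph{bad} if it is even in the orthogonal case, or odd in the
symplectic case. Write a Jordan type as $p_1\geq\dots\geq p_r\geq0$, with $r$ odd
in types $B,C$ and even in type $D$. Then each bad integer occurs an even number
of times. Put
\[
\beta_i=p_i+r-i,\qquad z_i=\lfloor\beta_i/2\rfloor .
\]
The symbol of the Springer representation has entries $z_1\geq\dots\geq z_r$, and
the parity of $\beta_i$ determines the row of $z_i$ \cite[\S13.3]{carter}.

Call an entry \emph{single} if it is not repeated. We recall the following from
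\cite[\S\S4.5--4.6]{lu84}. Representations whose symbols have at most one single
are alone in their families. Otherwise a family consists of the symbols with
given entries. If it has $2m+1$ singles (types $B,C$) or $2m+2$ singles (type
$D$), then $f_\sigma=2^m$ throughout. Tensoring with $\sgn$ takes special symbols
to special symbols and reflects the singles by $z\mapsto t-z$, for a fixed $t$,
keeping their rows. In particular $\caO$ and $\caO^\vee$ have the same $m$.

Let $p$ be the Jordan type of $\caO^\vee$, with $r$ minimal. Its nonzero parts
all have the same parity. If they were bad, we would have $z_1=z_2$, $z_3=z_4$,
and so on, leaving at most one single. So no part is bad, and the $\beta_i$
alternate in parity.

Call $c<r$ a \emph{step} if $\beta_c$ is odd and $p_c>p_{c+1}$. Steps are odd in
type $B$ and even in types $C,D$. Observe that $z_c=z_{c+1}$ exactly when
$\beta_c$ is odd and $p_c=p_{c+1}$. Hence the singles are the pairs $z_c,z_{c+1}$
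at the steps, together with $z_r$ in types $B,D$ and $z_1$ in types $C,D$. So
there are $m$ steps.

At a step with $p_c-p_{c+1}=2$, we may replace both parts by their mean. Call this
a \emph{move}. It creates one bad value, lowers the orbit, and exchanges the rows
of $z_c$ and $z_{c+1}$. We claim that $\SP(\caO^\vee)$ consists of the Jordan
types obtained from $p$ by sets of moves.

These lie in the piece by (P1). Conversely, let $p'$ give the same entries as
$p$. We may use the same $r$ for both, since padding $p$ by pairs of zeros creates
repeated entries that force the same zeros in $p'$. A part that changes goes down
by one if $\beta_i$ is odd, and up by one if $\beta_i$ is even. The changed parts
are the bad parts of $p'$, so they fall into equal adjacent pairs. The two changes
in a pair have opposite signs, so the first is $-1$ and the pair comes from a
move. This proves the claim, which applies equally to $\caO$.

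If $c$ is a step of $p$, the positive eigenvalue $p_c-1$ of $h^\vee$ on the
standard representation has multiplicity $c$. Thus $\frl^\vee$ and $\frl$ have a
factor $\mathfrak{gl}(c)$, and $c$ is a part of the Jordan type of $u$. By its
parity, $c$ is bad for $\frg$. So $u$ has at least $m$ distinct bad parts. But by
\eqref{e:u} it is obtained from $\caO$ by moves, and $\caO$ has only $m$ steps.
Therefore every step of $\caO$ admits a move, and $u$ is the result of making all
of them. This proves (1).

By symmetry every step of $\caO^\vee$ admits a move. So $\SP(\caO^\vee)$ has
$2^m$ orbits, which proves (3). Moreover, each of $\Sigma(\caO)$ and
$\Sigma(\caO^\vee)$ is obtained from its special symbol by exchanging rows in any
subset of $m$ disjoint pairs of consecutive singles. The pairs omit the smallest
single in type $B$, the largest in type $C$, and both in type $D$. Reflection
interchanges the first two patterns and preserves the third. This proves (2).

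\smallskip
\emph{Exceptional types.}
The following data are from the tables in \cite[Chapter 13]{carter}. We list all
dual pairs of even orbits whose families have more than one element. Each piece
begins with its special orbit and ends with its smallest orbit, and a self-dual
piece is listed once. The last two columns describe the representations
$\sigma_x$ in the same order, and they apply to both pieces.

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lllll}
 & piece & dual piece & $\dim\sigma_x$ & $f_{\sigma_x}$\\ \hline
$G_2$ & \multicolumn{2}{l}{$G_2(a_1),\ \wt A_1,\ A_1$} & $2,2,1$ & $6,2,3$\\
$F_4$ & \multicolumn{2}{l}{$F_4(a_3),\ C_3(a_1),\ B_2,\ \wt A_2\pl A_1,\ A_2\pl\wt A_1$}
 & $12,16,9,6,4$ & $24,4,8,3,4$\\
$E_6$ & $A_2,\ 3A_1$ & $E_6(a_3),\ A_5$ & $30,15$ & $2,2$\\
$E_6$ & \multicolumn{2}{l}{$D_4(a_1),\ A_3\pl A_1,\ 2A_2\pl A_1$} & $80,60,10$ & $6,2,3$\\
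$E_7$ & $A_2,\ (3A_1)'$ & $E_7(a_3),\ D_6$ & $56,35$ & $2,2$\\
$E_7$ & $D_4(a_1),\ (A_3\pl A_1)',\ 2A_2\pl A_1$ & $E_7(a_5),\ D_6(a_2),\ A_5\pl A_1$
 & $315,280,70$ & $6,2,3$\\
$E_8$ & $A_2,\ 3A_1$ & $E_8(a_3),\ E_7$ & $112,84$ & $2,2$\\
$E_8$ & $2A_2,\ A_2\pl 3A_1$ & $E_8(a_5),\ D_7$ & $700,400$ & $2,2$\\
$E_8$ & $D_4(a_1),\ A_3\pl A_1,\ 2A_2\pl A_1$ & $E_8(b_5),\ E_7(a_2),\ E_6\pl A_1$
 & $1400,1344,448$ & $6,2,3$\\
$E_8$ & $D_4(a_1)\pl A_2,\ A_3\pl A_2\pl A_1$ & $E_8(b_6),\ A_7$ & $2240,1400$ & $2,2$\\
$E_8$ & \multicolumn{2}{l}{$E_8(a_7),\ E_7(a_5),\ E_6(a_3)\pl A_1,\ D_6(a_2),$}
 & $4480,7168,3150,4200,$ & $120,12,6,8,$\\
 & \multicolumn{2}{l}{\quad$D_5(a_1)\pl A_2,\ A_5\pl A_1,\ A_4\pl A_3$}
 & \quad$1344,2016,420$ & \quad$4,6,5$\\ \hline
\end{tabular}
\end{center}

In each row, the zeros of the weighted Dynkin diagram of either special orbit
give, on the dual side, the Bala--Carter label of the last orbit in the other
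piece. This is (1). The reciprocals in the last column sum to one, which is (3).

In type $E$, (2) follows from the dimensions, which distinguish the members of
each family apart from two cases. In those cases
$\phi_{15,16}\otimes\sgn=\phi_{15,4}$ (in $E_6$) and
$\phi_{280,17}\otimes\sgn=\phi_{280,8}$ (in $E_7$), as required. In $G_2$ and
$F_4$, passing to the dual group exchanges long and short roots. On the listed
representations this has the same effect as tensoring with $\sgn$: both
operations swap the two primed versions of $\phi_{1,3}$, $\phi_{9,6}$ and
$\phi_{4,7}$, and fix the rest. So (2) holds there too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:intro}\textup{(b)}]
Put $M=\Ind_{W_L}^W(\sgn)$. For the split groups over $\mathbb F_q$, the
Harish-Chandra induction of the Steinberg character of $L^\vee$ has degree
$q^a\,\#Y^\vee(\mathbb F_q)$, and it decomposes as $M$ does
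\cite[Chapter 10]{carter}. Thus
\[
\sum_\sigma[M:\sigma]\,D_\sigma(q)=q^a\,\#Y^\vee(\mathbb F_q)
=q^a+\text{higher powers of $q$}.
\]
As every $f_\sigma$ is positive, the lowest terms cannot cancel. So all
constituents of $M$ have $a_\sigma\geq a$, and
\begin{equation}
\label{e:one}
\sum_{a_\sigma=a}\frac{[M:\sigma]}{f_\sigma}=1 .
\end{equation}

The total cohomology of the Springer fiber of $u$ is $\Ind_{W_L}^W(1)$
\cite{al,lu04}. It contains $\sigma_x$ whenever $u\in\ol{G\cdot x}$, because the
multiplicity is the dimension of the intersection cohomology stalk of
$\ol{G\cdot x}$ at $u$ \cite{bm}. By Lemma~\ref{l:pieces}(1), every member of
$\Sigma(\caO)$ therefore occurs in $\Ind_{W_L}^W(1)$. By
Lemma~\ref{l:pieces}(2), every member of $\Sigma(\caO^\vee)$ occurs in $M$.

These members have $a_\sigma=N-\dim Y^\vee=a$ by (P1). By
Lemma~\ref{l:pieces}(3), one copy of each already exhausts the sum
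\eqref{e:one}.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}
\label{s:proof}

Keep the hypothesis that $\caO^\vee$ and $\caO$ are even. Fix any symmetric
subgroup of $G^\vee$, with Cartan decomposition
$\frg^\vee=\frk^\vee\oplus\frs^\vee$, and let $K$ be its preimage in the
algebraic universal cover. Let $X^\vee$ be the full flag variety. Write $\caK$
for the rational Grothendieck group of $K$-equivariant perverse sheaves on
$X^\vee$, and $\caL$ for the rational span of the conormal classes of the
$K$-orbits. Moment images and $\AV$ are defined as before. We recall three
general facts, none of which involves evenness.

\begin{enumerate}
\item[(A)] $W$ acts on $\caK$ by convolution. The intersection complex $\caS_w$
of the $G^\vee$-orbit in $X^\vee\times X^\vee$ indexed by $w$ acts as the
Kazhdan--Lusztig element $C_w=\sum_y(-1)^{\ell(w)-\ell(y)}P_{y,w}(1)\,y$. The
group $W$ also acts on $\caL$, and the surjection $\CC\colon\caK\to\caL$ is
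equivariant \cite{tan}.

\item[(B)] Let $Z\subset\frs^\vee$ be a closed $K$-stable set of nilpotent
elements. The span $\caL(Z)$ of the conormal classes with moment image in $Z$ is
$W$-stable. The subquotient
\[
\caL_x=\caL(\ol{Kx})\big/\caL(\ol{Kx}\smallsetminus Kx)
\]
is the space of invariants of the centralizer of $x$ in $K$ on the top homology
of the Springer fiber of $x$. (See \cite{ro} and \cite[\S2]{cnt}; for
disconnected $K$, take invariants under its component group.) In particular
$\caL_x$ contains $\sigma_x$ once, and contains no $\sigma_y$ with
$y\notin G^\vee\cdot x$.

\item[(C)] For $\caS$ irreducible, $\AV(\caS)$ is the closure of a special orbit.
The variety $\AV(\caS_w)$, formed with the moment map of either factor, is the
closure of the special orbit whose family belongs to the two-sided cell of $w$.
Under localization these are the basic facts about associated varieties of
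primitive ideals with integral infinitesimal character \cite{bb,bv12,jo}.
\end{enumerate}

Let $e_\sigma\in\bbQ[W]$ be the central idempotent of $\sigma$. By the estimates
for microsupports \cite[\S5.4]{ks}, convolution with $\caS_w$ produces only
constituents whose $\AV$ lies in $\AV(\caS_w)$. Hence the $C_w$ with
$\dim\AV(\caS_w)\leq2(N-a_\sigma)$ span a two-sided ideal. By (C) and (P1) this
ideal has $\sigma$ as a constituent, so it contains $e_\sigma$. Consequently
\begin{equation}
\label{e:size}
e_\sigma\caK\ \subset\
\mathrm{span}\{\caS\text{ irreducible}\mid\dim\AV(\caS)\leq2(N-a_\sigma)\}.
\end{equation}

Pullback along $\pr\colon X^\vee\to Y^\vee$, with the perverse shift, identifies
the corresponding spaces $\caK_Y$ and $\caL_Y$ for $Y^\vee$ with subspaces of
$\caK$ and $\caL$. It takes basis elements to basis elements, commutes with
$\CC$, and preserves moment images. Define idempotents
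\[
\epsilon=\frac1{|W_L|}\sum_{w\in W_L}\sgn(w)\,w,
\qquad
e=\sum_{a_\sigma>a}e_\sigma .
\]
By (A), $\epsilon$ acts on $\caK$ as $|W_L|^{-1}\pr^*\pr_*$. The fibers of $\pr$
have Euler characteristic $|W_L|$, so $\epsilon\caK=\caK_Y$, and therefore
$\epsilon\caL=\caL_Y$. By Frobenius reciprocity, Theorem~\ref{t:intro}(b) gives
\begin{equation}
\label{e:rankone}
(1-e)\epsilon\ \text{ has rank one on each $\sigma\in\Sigma(\caO^\vee)$ and kills
every other irreducible.}
\end{equation}

\begin{prop}
\label{p:main}
Let $\caK_Y^0\subset\caK_Y$ be the span of the small irreducible sheaves. Let
$\caL_Y^0\subset\caL_Y$ be the span of the conormal classes whose moment image
misses $\SP(\caO^\vee)$.
\begin{enumerate}
\item[(1)] $e\caL_Y=\CC(\caK_Y^0)=\caL_Y^0$.
\item[(2)] For $x\in\SP(\caO^\vee)\cap\frs^\vee$, exactly one $K$-orbit on
$Y^\vee$ has moment image $\ol{Kx}$.
\end{enumerate}
\end{prop}

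\begin{proof}
Put $Z=(\ol{\caO^\vee}\smallsetminus\SP(\caO^\vee))\cap\frs^\vee$. This is a
closed set, and $\caL_Y^0=\caL_Y\cap\caL(Z)$. For (1) we show
\[
e\caL_Y\ \subset\ \CC(\caK_Y^0)\ \subset\ \caL_Y^0\ \subset\ e\caL_Y .
\]

Since $e$ is central, it preserves $\caK_Y=\epsilon\caK$. As
$\dim\caO^\vee=2(N-a)$, \eqref{e:size} gives $e\caK_Y\subset\caK_Y^0$. Applying
$\CC$ yields the first inclusion.

If $\caS$ is small, then by (C) $\AV(\caS)$ is the closure of a special orbit
strictly below $\caO^\vee$. So it misses $\SP(\caO^\vee)$. This is the second
inclusion.

By (B), no member of $\Sigma(\caO^\vee)$ occurs in $\caL(Z)$. By
\eqref{e:rankone}, $(1-e)\epsilon$ kills $\caL(Z)$. Hence every $v\in\caL_Y^0$
satisfies $v=\epsilon v=ev$. This is the third inclusion.

For (2), note that $\epsilon\caL(\ol{Kx})=\caL_Y\cap\caL(\ol{Kx})$. So the
conormal classes of the orbits in question project to a basis of
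$\epsilon\caL_x$. By (1), $e$ maps $\epsilon\caL(\ol{Kx})$ into
$\caL(\ol{Kx}\cap Z)$, which has zero image in $\caL_x$ because $x\notin Z$.
Therefore $\epsilon\caL_x=(1-e)\epsilon\caL_x$. By \eqref{e:rankone}, the
dimension of this space is the number of constituents of $\caL_x$ that lie in
$\Sigma(\caO^\vee)$, counted with multiplicity. By (B) that number is one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Apply Proposition~\ref{p:main} to each $K_i^\vee$. Part (2) gives the existence
and uniqueness of $Q(\caO_K^\vee)$. Since $\SP(\caO^\vee)$ is open in
$\ol{\caO^\vee}$, these are precisely the orbits whose moment image meets
$\SP(\caO^\vee)$.

Every stable virtual representation with infinitesimal character $\lambda$ is
uniquely a sum $\sum_Qc_Q\,\pi(Q)$ with $c_Q\in\bbZ$. By (i) and (iii), it
involves only special unipotent representations exactly when its functional
vanishes on all small sheaves. By Proposition~\ref{p:main}(1), this says that
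$c_Q=0$ whenever the moment image of $Q$ misses $\SP(\caO^\vee)$. So the
$\pi(\caO_K^\vee)$ are a $\bbZ$-basis of $\bbZ_\st\Pi(\caO^\vee)$, and
\eqref{e:rank} follows.

Finally, let $\caO_K^\vee\subset\caO^\vee$. The stable virtual representation
attached to it in \cite[Chapter 27]{abv} is by definition $\pi(Q)$, where $Q$
consists of the Jacobson--Morozov parabolics of the elements of $\caO_K^\vee$.
The moment image of $Q$ contains $\caO_K^\vee$, which is open in
$\ol{\caO^\vee}\cap\frs_i^\vee$. Hence $Q=Q(\caO_K^\vee)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:intro}\textup{(a)}]
Apply Proposition~\ref{p:main}(2) to the diagonal subgroup of
$G^\vee\times G^\vee$ and the orbit $\caO^\vee\times\caO^\vee$. The orbits on
$Y^\vee\times Y^\vee$ correspond to the double cosets of $W_L$. If $w$ is the
longest element of a double coset, the moment image of the corresponding orbit is
the closure of $\{(x,-x)\mid x\in G^\vee\cdot(\frn\cap w\frn)\}$.
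\end{proof}

\end{document}
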